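\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\cE}{\mathcal{E}}

\title{Rumor Spreading by Small-Message Gossip,\\ Below the $\sqrt{n}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\em gossip} model every vertex of an unknown $n$-vertex network of diameter $D$ may call one neighbor per round. If messages are unbounded, a rumor can be spread in $O(D+\mathrm{polylog}\, n)$ rounds \cite{CHKM12}. For small messages, Ghaffari and Kuhn \cite{GK18} obtained $\tO(\sqrt{nD})$ rounds. Dufoulon, Moses and Pandurangan \cite{DMP26} recently improved this to $\tO(D+\sqrt n)$, and conjectured that their bound is optimal up to logarithmic factors.

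We refute this conjecture. We give a randomized gossip algorithm with $O(\log n)$-bit messages that spreads a rumor in $\tO(D+(nD)^{1/3})$ rounds, with high probability. This is $\tO(n^{1/3})$ on networks of polylogarithmic diameter, and it is a polynomial improvement whenever $D\le n^{1/2-\Omega(1)}$. The same bound holds for leader election, spanning tree construction and aggregation.

As in Elkin's MST algorithm \cite{Elk17}, we use fewer than the customary $\sqrt n$ base fragments, and let the diameter determine their number. To make this affordable in the gossip model we introduce a graph sketch in which every edge is tested against its own random cut.
\end{abstract}

\section{Introduction}

\subsection{Background and New Results}

In the {\em rumor spreading} problem, one vertex of a connected $n$-vertex graph $G=(V,E)$ holds a short message, which has to reach all other vertices. A {\em gossip} algorithm must accomplish this while every vertex calls at most one neighbor per round. Initially a vertex knows the identities of its neighbors, and nothing else about the topology. The diameter $D$ of $G$ is an obvious lower bound on the number of rounds.

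Calling uniformly random neighbors takes $O(\log n/\phi)$ rounds on graphs of conductance $\phi$ \cite{Gia11}, but it takes $\Omega(n)$ rounds on two cliques joined by an edge. Censor-Hillel and Shachnai \cite{CS12} showed how to get across a small number of such bottlenecks. Censor-Hillel, Haeupler, Kelner and Maymounkov \cite{CHKM12} then achieved $O(D+\mathrm{polylog}\, n)$ rounds on every graph, and Haeupler \cite{Hae15} gave a deterministic algorithm with a comparable bound. In these three algorithms vertices exchange lists of identities, so that a single message may have $\Omega(n)$ bits.

For messages of polylogarithmic size, the first sublinear bound in terms of $n$ and $D$ was $\tO(\sqrt{nD})$, due to Ghaffari and Kuhn \cite{GK18}.\footnote{We write $\tO(\cdot)$ and $\tilde\Omega(\cdot)$ for bounds that hold up to a factor $\log^{O(1)} n$.} Dufoulon, Moses and Pandurangan \cite{DMP26} recently brought it down to $\tO(D+\sqrt n)$. About this bound they write:

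\begin{quote}
{\em ``A major open question is whether the bound [\ldots] is optimal. We conjecture that this bound is indeed optimal (up to logarithmic factors).''}
\end{quote}

For $D\ge\sqrt n$ optimality is immediate, so the question is whether $\tilde\Omega(\sqrt n)$ rounds are needed on networks of smaller diameter. We show that they are not. Our algorithm uses $O(\log n)$-bit messages and private randomness, does not need to know $D$, and with high probability spreads a rumor in
$$\tO\left(D+(nD)^{1/3}\right)$$
rounds (Theorem \ref{thm:main}). For polylogarithmic $D$ the time drops from $\tO(n^{1/2})$ to $\tO(n^{1/3})$. More generally, for $D\le n^{1/2-\epsilon}$ it is $\tO(n^{1/2-\epsilon/3})$, and it never exceeds $\tO(D+\sqrt n)$.

The algorithm builds a rooted spanning tree whose depth obeys the same bound. Hence it also elects a leader and computes sums, minima and other aggregates exactly. In contrast, computing a minimum spanning tree (MST) requires $\tilde\Omega(\sqrt n)$ rounds on graphs of logarithmic diameter, even if vertices may talk to all their neighbors at once \cite{PR00,DHK12}. So on such graphs rumor spreading by gossip is polynomially easier than MST.

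These results follow from a spanner construction (Theorem \ref{thm:spanner}). For any $k$ between $n^{1/3}$ and $2n$, in $\tO(k)$ rounds of gossip we compute a subgraph $H$, oriented with out-degree $O(\log^2 n)$, such that
$$d_H(x,y)\le \tO(1+n/k^2)\cdot d_G(x,y)+\tO(k)\qquad\mbox{for all } x,y\in V.$$

We do not prove that $(nD)^{1/3}$ is the right answer. Our gain shrinks as $D$ approaches $\sqrt n$, and we leave open whether $\tO(D+n^{1/2-\epsilon})$ rounds suffice for some fixed $\epsilon>0$. We have not tried to optimize logarithmic factors.

\subsection{Technical Overview}

The algorithms of \cite{GK18,DMP26} can be described in terms of a parameter $k$. The {\em heavy} vertices, those of degree at least $n/k$, are grouped into about $k$ pieces of small radius, which we call {\em base fragments}. Since there are few of them, connecting them in an arbitrary way adds only $\tO(k)$ to distances. Each of the remaining {\em light} vertices calls all its neighbors, which takes $n/k$ rounds. In \cite{DMP26} the total is $\tO(D+k+n/k)$, and so $k=\sqrt n$.

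MST algorithms traditionally use $\sqrt n$ base fragments as well \cite{KP98,PRS17}. Elkin \cite{Elk17} observed that this number should depend on $D$. When $D>\sqrt n$ he builds only about $n/D$ fragments. The work at the bottom level becomes slower, but it stays within the time that has to be spent anyway, and every cost that is paid per fragment goes down. We make the same trade in the opposite regime $D<\sqrt n$, and use only about $k=(nD)^{1/3}$ base fragments. With $\tO(k)$ rounds to spend, we can afford a detour of length $k/D=n/k^2$ for every edge of a shortest path. So only edges with no such detour have to be discovered. The difficulty, which has no counterpart in \cite{Elk17}, is that a light vertex may now have $n/k\gg k$ neighbors, and cannot call them all.

Consider a long sequence of layers of $\Delta\approx n/k$ vertices each, with a dense random bipartite graph between consecutive layers, and one more edge $e$ that skips $R$ layers. The endpoints of $e$ cannot tell it from their other edges. The standard tool is to add up, modulo 2, the identities of all edges incident on the vertices to the left of some cut. Edges with both endpoints on the left cancel, but $e$ is still hidden among about $\Delta^2$ ordinary edges of the cut. The vertices next to the cut could remove these edges from the sum by calling all their neighbors. This takes $\Delta$ rounds, during which all other layers are idle.

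Instead, we give each edge its own cut. Let $f$ be a function that decreases from $R$ to $0$ along the skipped layers. A hash function assigns to every edge a threshold in a range of size roughly $\Delta$, and a vertex $x$ contributes an edge to the sum only if its threshold is below $f(x)$. An ordinary edge fails to cancel only if its threshold is very close to $f(x)$. Every vertex has just $\tO(1)$ such edges, knows which they are, and can settle them by calls. The edge $e$, on the other hand, survives with probability about $R/\Delta$. Thus $\tO(k)$ pipelined repetitions reveal $e$ as soon as $R\ge\Delta/k\approx n/k^2$, which is exactly what we need.

In a general graph, $f$ is the distance to the boundary of a cluster in the subgraph built so far. Moving inside a base fragment costs nothing in this distance, and as a result heavy vertices never have to settle an edge. The remaining obstacle is that edges that skip an intermediate number of layers also survive, and mask the longer ones. We therefore treat the scales $R$ in increasing order, and show that after scale $R$ at most $n/(kR)$ edges lack a detour of length $\tO(R)$. This keeps the masking small at all later scales.

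\subsection{Related Work}

Finding outgoing edges by cancellation goes back to \cite{AGM12,KKM13}. King, Kutten and Thorup \cite{KKT15} used it to save messages in the CONGEST model, where a vertex may talk to all its neighbors in every round. Clustering the high-degree vertices in order to get small additive stretch originates in \cite{ACIM99}. It was combined with sketches in \cite{GK18,GP18}. Replacing a set of edges by a spanner of small out-degree, so that gossip can use it quickly, is a step that we take from \cite{DMP26}; see also \cite{CHKM12}.

The closest work in terms of technique is that of Izumi, Kitamura and Masuzawa \cite{IKM26}, on time--message trade-offs in CONGEST. They too build a spanner with both multiplicative and additive stretch. They decompose a sampled subgraph by the method of \cite{MPX13}, let boundary vertices of degree up to some $\Delta$ take all their edges, and recover the other outgoing edges from sketches. This bounds the total number of messages, but not the number sent by one vertex. Their additive stretch has a term $n/\Delta$, and so a direct simulation by gossip gives no bound better than $\Delta+n/\Delta\ge\sqrt n$. The per-edge thresholds and the induction over scales are what we add to this approach.

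Our Lemma \ref{lm:sample} is in the spirit of the sampling lemma of Karger, Klein and Tarjan \cite{KKT95}. Lemma \ref{lm:kout} is a bounded-distance analogue, for polynomially large $k$, of a theorem of Holm et al.\ \cite{HKTZZ19} on random $k$-out subgraphs. Layered graphs similar to the one above serve as hard examples for sketch-based spanners in \cite{FKN21}.

\section{Preliminaries}
\label{sec:prel}

We use the model of \cite{DMP26}. The graph $G$ is simple, undirected and connected. Every vertex has a unique $O(\log n)$-bit identity, and knows the identities of its neighbors. It also knows $n$. (An upper bound within a constant factor can be used in place of $n$ throughout.) All vertices start together and proceed in synchronous rounds. In a round every vertex may call one neighbor, and the two exchange $O(\log n)$ bits in each direction. A vertex answers all the calls that it receives. Randomness is private.

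The identity $\Id(e)$ of an edge $e$ is a positive $O(\log n)$-bit integer that encodes the identities of its endpoints. We identify a set $H\subseteq E$ with the graph $(V,H)$, and denote its distance function by $d_H$. For any distance function $\delta$ and any edge $e=(x,y)\in E$, we write $\delta(e)$ for $\delta(x,y)$. Logarithms are to base 2. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$, for a constant $c$ of our choice. Every step of the algorithm runs for a number of rounds that is known to all vertices, uses fresh random bits, and is analyzed conditionally on the earlier steps.

A set $H\subseteq E$ has {\em load} $a$ if every edge of $H$ is {\em owned} by at least one of its endpoints, every vertex knows the edges that it owns, and no vertex owns more than $a$ edges. By calling along the owned edges in turn, in $a$ rounds the vertices can exchange a message over every edge of $H$. We call this an {\em $H$-round}.

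We will designate a subset $F\subseteq H$ of {\em free} edges, known to their endpoints. Let $\delta$ be the distance in $H$ when free edges have length 0 and all other edges have length 1. (It is infinite between different components, and so is the distance to the empty set.) The pair $(H,F)$ is {\em $h$-shallow} if any two vertices at finite distance are joined by a $\delta$-shortest path with at most $h$ free edges. In this case $d_H\le\delta+h$.

The next lemma is the random-shift clustering of Miller, Peng and Xu \cite{MPX13}, adapted to free edges.

\begin{lemma}
\label{lm:cover}
Let $H$ have load $a$, let $(H,F)$ be $h$-shallow, and let $\rho\le n^{O(1)}$ be a positive integer. In $\tO(a(\rho+h))$ rounds one can compute $O(\log n)$ partitions of $V$ into {\em clusters}, such that w.h.p.:
\begin{enumerate}
\item Every cluster has $\delta$-diameter $O(\rho\log n)$, and is spanned by a rooted tree in $H$ of depth $O(\rho\log n+h)$.
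\item Every vertex $x$ has a {\em home cluster} $C(x)$, which contains all $z$ with $\delta(x,z)\le\rho$.
\item For every cluster $C$, every $x\in C$ knows $\min\{\rho,\delta(x,V\setminus C)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe one partition. Every vertex $y$ draws an exponential random variable with mean $2\rho+1$, and rounds it down to an integer $r_y$. W.h.p.\ all $r_y$ are at most some $Q=O(\rho\log n)$. Every vertex $x$ joins the cluster of the vertex $y$ that maximizes the pair $(r_y-\delta(x,y),\Id(y))$ lexicographically. As $r_x\ge0$, we have $\delta(x,y)\le Q$. By the triangle inequality, all vertices on a $\delta$-shortest path from $x$ to $y$ also join $y$. One such path has at most $Q+h$ edges.

Hence the partition is computed by $Q+h$ $H$-rounds of Bellman--Ford, in which every vertex forwards the best pair it knows. In one more $H$-round the vertices learn the clusters of their $H$-neighbors. A BFS from $y$ inside its cluster then gives a tree of depth at most $Q+h$. Another $\rho+h$ $H$-rounds of Bellman--Ford inside every cluster, started from the $H$-edges that leave it, give property 3.

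Fix $x$, and consider the values $r_y-\delta(x,y)$ before rounding. Condition on which $y$ attains the maximum, and on the variables of all other vertices. By memorylessness, with probability at least $1/e$ the maximum exceeds all other values by more than $2\rho+1$. After rounding the gap is still more than $2\rho$, and so every $z$ with $\delta(x,z)\le\rho$ joins $y$. Thus $O(\log n)$ independent partitions give property 2 w.h.p.
\end{proof}

We regard clusters of different partitions as distinct, even if they are equal as sets.

\begin{corollary}
\label{cor:sparse}
Given $S\subseteq E$ of load $a$, in $\tO(a)$ rounds one can compute $S'\subseteq S$ of load $O(\log n)$, such that w.h.p.\ $d_{S'}(e)=O(\log n)$ for all $e\in S$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lm:cover} to $S$, with no free edges, $h=0$ and $\rho=1$. Let $S'$ be the union of the trees, where every vertex owns the edges to its parents. Both endpoints of an edge $(x,y)\in S$ lie in $C(x)$.
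\end{proof}

We refer to this operation as {\em sparsifying} $S$. Our last tool says that a random set of edges provides short detours for most other edges.

\begin{lemma}
\label{lm:sample}
Let $(U,\cE)$ be a multigraph, possibly with loops, with $|U|\le n^{O(1)}$. Let $p>0$, and let $S\subseteq\cE$ be a random set such that $\Pr[S\cap X=\emptyset]\le\exp(-p|X|)$ for every $X\subseteq\cE$. Then w.h.p.\ all but $O(|U|\log n/p)$ edges of $\cE$ have their endpoints joined by a path of $O(\log n)$ edges of $S$.
\end{lemma}

\begin{proof}
We may assume $|U|\ge2$. Let $\sigma=2\lceil\log|U|\rceil$. Scan $S$, and keep an edge if its endpoints are at distance more than $\sigma$ in the graph of the edges kept so far. The resulting graph $\Gamma$ is simple, and has no cycle of length at most $\sigma+1$. It has fewer than $2|U|$ edges. Otherwise it would have a subgraph of minimum degree at least 3, in which a ball of radius $\sigma/2$ would be a tree with more than $|U|$ vertices.

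There are at most $|U|^{4|U|}$ simple graphs $\Gamma'$ on $U$ with fewer than $2|U|$ edges. For each of them, let $X(\Gamma')$ be the set of edges of $\cE$ whose endpoints are at distance more than $\sigma$ in $\Gamma'$. By a union bound, for a large enough constant $c$, w.h.p.\ $S$ meets every set $X(\Gamma')$ of size at least $c|U|\log n/p$. By construction, $S$ does not meet $X(\Gamma)$. Hence $X(\Gamma)$ is smaller than this.
\end{proof}

\section{The Algorithm and its Analysis}
\label{sec:alg}

Fix an integer $k$ with $n^{1/3}\le k\le2n$. A vertex is {\em heavy} if its degree in $G$ is at least $n/k$, and {\em light} otherwise. The algorithm begins by computing a {\em base subgraph} $H_0$ of load $O(\log n)$, and a set $F\subseteq H_0$ of free edges. For a certain integer $\lambda=\Theta(\log^5n)$, call an edge $e\in E$ {\em short} if $d_{H_0}(e)\le\lambda$, and {\em long} otherwise. In Section \ref{sec:forest} we show that $\tO(k)$ rounds suffice to guarantee the following w.h.p., for some $h=\tO(k)$.

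\begin{description}
\item[(B1)] At most $n/k$ edges are long.
\item[(B2)] If a short edge has a heavy endpoint, then its endpoints are joined by a path in $F$.
\item[(B3)] The pair $(H,F)$ is $h$-shallow for every $H$ with $H_0\subseteq H\subseteq E$.
\end{description}

The vertices know $\lambda$ and $h$, but they do not know which of their edges are long.

Starting from $H=H_0$, the algorithm enlarges $H$ in phases $i=0,1,2,\ldots$. Phase $i$ has {\em scale} $R_i=2^{i+1}\lambda$, and the last phase is the first one with $R_i\ge n/k^2$. The set $F$, and the division into short and long edges, remain fixed. The distance $\delta$ of $(H,F)$ can only decrease as $H$ grows. So at all times a short edge $e$ has $\delta(e)\le\lambda$, and by (B2) it has $\delta(e)=0$ if one of its endpoints is heavy.

We now describe a phase of scale $R$. Let $\delta$ be the distance at its beginning. We apply Lemma \ref{lm:cover} to $(H,F)$ with $\rho=R+\lambda$. For every cluster $C$ and every $x\in V$, let
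$$f_C(x)=\max\bigl\{0,\ \min\{R+\lambda,\ \delta(x,V\setminus C)\}-\lambda\bigr\}.$$
This is an integer between $0$ and $R$. It is $0$ if $x\notin C$, it is known to $x$ if $x\in C$, and it equals $R$ if $C$ is the home cluster of $x$. Moreover,
\begin{equation}
\label{eq:lip}
|f_C(x)-f_C(y)|\le\min\{R,\delta(x,y)\}\qquad\mbox{for all }x,y\in V.
\end{equation}
An edge $(x,y)\in E$ is {\em steep} for $C$ if $|f_C(x)-f_C(y)|=R$. Since $R\ge2\lambda$, steep edges are long.

A cluster $C$ looks for its steep edges by {\em probes}. Let $s=\lceil\log n\rceil+1$. A probe with {\em range} $M$, where $M\le n^{O(1)}$ is a power of two, consists of four steps.

\begin{enumerate}
\item The root of $C$ picks a function $\tau$ from edge identities to $\{0,\ldots,M-1\}$, whose values are uniform and $(s+1)$-wise independent, and broadcasts it over the tree of $C$. (A random polynomial of degree at most $s$ over a large enough field of characteristic 2, with its values truncated to $\log M$ bits, is described by $O(\log^2n)$ bits.)

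\item Every $x\in C$ {\em selects} the incident edges $e\in E$ with $\tau(e)<f_C(x)$. If $x$ is light, a selected edge with $\tau(e)\ge f_C(x)-\lambda$ is {\em doubtful} for $x$.

\item If a light vertex $x\in C$ has fewer than $s$ doubtful edges, then for each such edge $e=(x,y)$ it calls $y$ and learns $f_C(y)$. If $y$ did not select $e$, that is, if $\tau(e)\ge f_C(y)$, then $x$ {\em drops} $e$.

\item Every $x\in C$ computes the bitwise XOR of the identities of the edges that it selected and did not drop. The XOR of all these values is convergecast to the root, and broadcast back. If it is the identity of an edge incident on $C$, we say that the probe {\em finds} this edge, and its endpoints in $C$ become its owners.
\end{enumerate}

The success of a probe is governed by two quantities. Let
$$\Phi_C=\sum_{(x,y)\ \mathrm{long}}|f_C(x)-f_C(y)|,$$
and let $\Delta_C$ be the largest degree of a light vertex $x$ with $f_C(x)>0$, or $0$ if there is none. The {\em weight} of $C$ is $w_C=\Phi_C+\lambda\Delta_C$. Weights are used only in the analysis.

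\begin{lemma}
\label{lm:probe}
Let $e$ be steep for $C$. A probe of $C$ whose range satisfies $4w_C\le M<8w_C$ finds $e$ with probability at least $R/(32w_C)$.
\end{lemma}

\begin{proof}
As $e$ is long, $M\ge\Phi_C\ge R$. So the event $\tau(e)<R-\lambda$ has probability $(R-\lambda)/M\ge R/(2M)$. Condition on it. Then exactly one endpoint selects $e$, and $e$ is not doubtful for it.

Call an edge {\em cut} if exactly one of its endpoints selects it. By pairwise independence, an edge $(x,y)\ne e$ is cut with probability $|f_C(x)-f_C(y)|/M$. Hence the probability that some long edge other than $e$ is cut is at most $\Phi_C/M\le1/4$.

A vertex with $f_C=0$ selects nothing. A light vertex with $f_C>0$ has at most $\Delta_C$ edges, and each of them is doubtful for it with probability at most $\lambda/M$. By $(s+1)$-wise independence, it has $s$ or more doubtful edges with probability at most $(\lambda\Delta_C/M)^s\le4^{-s}\le1/(4n)$.

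Thus, with conditional probability at least $1/2$, the edge $e$ is the only long edge that is cut, and all light vertices of $C$ carry out step 3. Assume this. An edge selected by both endpoints is dropped by neither, and cancels in step 4. Consider a short edge $e'=(x,y)$ that is selected by $x$ alone, so that $f_C(y)\le\tau(e')<f_C(x)$. By (\ref{eq:lip}) we have $\delta(e')>0$, and so $x$ is light. Also, $\tau(e')\ge f_C(y)\ge f_C(x)-\lambda$. Therefore $e'$ is doubtful for $x$, and is dropped. It follows that the XOR equals $\Id(e)$.

Overall, $e$ is found with probability at least $R/(4M)\ge R/(32w_C)$.
\end{proof}

Note that $w_C\le n^2R+\lambda n$. For each of the $O(\log n)$ powers of two $M\le8(n^2R+\lambda n)$, every cluster performs
$$t=\lceil c_0\cdot k\log^8n\rceil$$
independent probes with range $M$. Here $c_0$ is a large constant. Finally, the set of all edges found in the phase is sparsified, and the result is added to $H$. This ends the phase.

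We first bound the running time. There are $O(\log n)$ phases, and each adds $O(\log n)$ to the load of $H$. So the load is always $O(\log^2n)$. Since $k\ge n^{1/3}$, every scale satisfies $R\le\max\{2\lambda,2n/k^2\}=\tO(k)$. Hence the clusters are computed in $\tO(k)$ rounds, and their trees have depth $\tO(k)$. The partitions are handled one after another, and the clusters of one partition, being disjoint, work in parallel. Each of the four steps is carried out for all the probes together. In steps 1 and 4, $\tO(t)$ messages are pipelined over every tree edge, which takes $\tO(k+t)$ rounds. In step 3 every vertex makes $\tO(t)$ calls. The set of found edges has load $\tO(t)$, so it is sparsified in $\tO(t)$ rounds. Altogether, all phases take $\tO(k)$ rounds.

Next we analyze the progress made in one phase. Let $W=\sum_Cw_C$, where the sum is over the clusters of all partitions of the phase, and let $\delta'$ be the distance at its end. None of the constants hidden in the next two lemmas depends on $c_0$.

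\begin{lemma}
\label{lm:phase}
There are $\Lambda=\Theta(\log^2n)$ and a constant $c_1$ such that, w.h.p.:
\begin{enumerate}
\item The number of edges $e\in E$ with $\delta'(e)>\Lambda R$ is $O\bigl(W\log^2n/(Rt)\bigr)$.
\item If $w_C\le Rt/(c_1\log n)$ for every cluster $C$, then there are no such edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the clusters, and let $K=O(R\log n)$ bound their $\delta$-diameters. We only need to consider the {\em far} edges, those with $\delta(e)>K$. If $(x,y)$ is far, then $y\notin C(x)$ and $x\notin C(y)$. So it is steep for both home clusters, and both have weight at least $R$.

Put a far edge $(x,y)$ in class $j$ if the smaller of the weights of $C(x)$ and $C(y)$ is in $[2^j,2^{j+1})$, and assign the edge to one of the two clusters that has this weight. There are $O(\log n)$ classes. Fix $j$, and let $U$ be the set of clusters of weight at least $2^j$, so that $|U|\le W/2^j$. View every edge $(x,y)$ of class $j$ as an edge between $C(x)$ and $C(y)$ in a multigraph on $U$.

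Let $X$ be a set of edges of class $j$, and let $X_C$ consist of those assigned to $C$. A probe finds at most one edge. So by Lemma \ref{lm:probe}, if $X_C\neq\emptyset$, a probe of $C$ with the appropriate range finds an edge of $X_C$ with probability at least $|X_C|R/2^{j+6}$. All probes of all clusters are independent. Hence the probability that no edge of $X$ is found is at most $\exp(-p|X|)$, where $p=Rt/2^{j+6}$.

By Lemma \ref{lm:sample}, for all but $O(|U|\log n/p)=O(W\log n/(Rt))$ edges $(x,y)$ of class $j$, the clusters $C(x)$ and $C(y)$ are joined in the multigraph by a path of $O(\log n)$ found edges. By Corollary \ref{cor:sparse}, the endpoints of a found edge are at $\delta'$-distance $O(\log n)$. Crossing a cluster of the path costs at most $K$. Thus $\delta'(x,y)=O(R\log^2n)$. Summing over the classes gives the first assertion.

Under the hypothesis of the second assertion, Lemma \ref{lm:probe} shows that a far edge is missed with probability at most $\exp(-(c_1\log n)/32)$. So w.h.p.\ all far edges are found.
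\end{proof}

\begin{lemma}
\label{lm:induction}
If $c_0$ is large enough, then w.h.p.\ at the end of every phase $i$ at most $n/(kR_i)$ edges $e\in E$ have $\delta(e)>\Lambda R_i$. For the last phase there are no such edges.
\end{lemma}

\begin{proof}
We use induction on $i$. Suppose that the assertion holds for all phases $j<i$. Let $\delta$ be the distance at the beginning of phase $i$, and let
$$\Phi=\sum_{e\ \mathrm{long}}\min\{R_i,\delta(e)\}.$$
If $i=0$ or $\delta(e)\le\Lambda R_0$, then $e$ contributes at most $\Lambda R_0$ to $\Phi$. Otherwise, let $j<i$ be the largest index with $\delta(e)>\Lambda R_j$. Either $j=i-1$, or $\delta(e)\le\Lambda R_{j+1}$. In both cases $e$ contributes at most $2\Lambda R_j$. As distances never increase, at most $n/(kR_j)$ edges have a given index $j$. Together with (B1), this gives
\begin{equation}
\label{eq:phi}
\Phi~\le~\frac nk\cdot\Lambda R_0+\sum_{j<i}\frac n{kR_j}\cdot2\Lambda R_j~=~O\left(\frac nk\cdot\log^7n\right).
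\end{equation}
In particular, $\Phi=O(n)$.

Consider one partition. An edge contributes to $\Phi_C$ only if it has an endpoint in $C$. So by (\ref{eq:lip}), the values $\Phi_C$ of this partition sum to at most $2\Phi$. If $f_C(x)>0$, then $\delta(x,V\setminus C)>\lambda$, and so all short edges of $x$ end in $C$. The degree of $x$ is therefore at most $|C|$ plus the number of long edges at $x$. By (B1), the values $\Delta_C$ of this partition sum to at most $n+2n/k\le3n$. Over all partitions,
$$W=O(\log n)\cdot(2\Phi+3\lambda n)=O(n\log^6n).$$
By the first part of Lemma \ref{lm:phase}, the number of edges with $\delta'(e)>\Lambda R_i$ is $O(n\log^8n/(R_it))$. This is at most $n/(kR_i)$ when $c_0$ is large enough.

Finally, light vertices have degree less than $n/k$. So by (\ref{eq:lip}) and (\ref{eq:phi}), every single cluster has
$$w_C\le\Phi+\lambda n/k=O((n/k)\log^7n).$$
In the last phase $R_i\ge n/k^2$, and hence $R_it\ge c_0(n/k)\log^8n$. For large $c_0$ the second part of Lemma \ref{lm:phase} applies.
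\end{proof}

At the end, every edge of $G$ has $\delta(e)=\tO(1+n/k^2)$. Summing along a shortest path of $G$, and using $d_H\le\delta+h$, we arrive at our spanner.

\begin{theorem}
\label{thm:spanner}
For every integer $k$ with $n^{1/3}\le k\le2n$, there is a gossip algorithm with $O(\log n)$-bit messages that runs for $\tO(k)$ rounds and computes $H\subseteq E$ of load $O(\log^2n)$, such that w.h.p.
$$d_H(x,y)\le\tO(1+n/k^2)\cdot d_G(x,y)+\tO(k)\qquad\mbox{for all }x,y\in V.$$
\end{theorem}

It remains to match $k$ to the diameter. Let $k^*=\max\{D,(nD)^{1/3}\}\le n$. If $k\ge k^*$, then $(1+n/k^2)D\le2k$. In this case w.h.p.\ the diameter of $H$ is at most an integer $\rho_k=\tO(k)$, which depends only on $k$ and $n$.

Since $D$ is unknown, we start from $k=\lceil n^{1/3}\rceil$ and double $k$ until we succeed. For each value of $k$ we compute $H$, and apply Lemma \ref{lm:cover} to it with no free edges, $h=0$ and $\rho=\rho_k$. This takes $\tO(k)$ rounds, and produces trees of depth $\tO(k)$. If $k\ge k^*$, then w.h.p.\ every home cluster is the entire set $V$.

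Every cluster $C$ now tests whether $C=V$, by a fingerprint in the manner of \cite{KKT15}. Its root broadcasts a random element $\alpha$ of a field of characteristic 2, whose size is a sufficiently large polynomial in $n$. By a convergecast and a broadcast, all vertices of $C$ learn
$$\sum_{x\in C}\ \sum_{e\ni x}\alpha^{\Id(e)}~=~\sum_{e\ \mathrm{leaves}\ C}\alpha^{\Id(e)}.$$
If $C=V$, this is zero. Otherwise, as $G$ is connected, it is a nonzero polynomial of degree $n^{O(1)}$ evaluated at a random point, and w.h.p.\ it is not zero. Consequently, either some partition is $\{V\}$, and all vertices stop and adopt the tree of the first such partition, or all vertices double $k$. W.h.p.\ they stop with $k\le2k^*$, after $\tO(k^*)$ rounds in total.

The resulting spanning tree has load 1, since every vertex can own the edge to its parent. Its root is a leader. A rumor is sent up to the root and then down to all vertices, and an aggregate is computed by a convergecast. Several rumors can be pipelined. This proves our main result.

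\begin{theorem}
\label{thm:main}
There is a gossip algorithm with $O(\log n)$-bit messages that, without knowing $D$, w.h.p.\ terminates in $\tO(D+(nD)^{1/3})$ rounds with a rooted spanning tree of depth $\tO(D+(nD)^{1/3})$. Within the same time one can spread a rumor, elect a leader, and compute the sum, minimum or maximum of $O(\log n)$-bit inputs. Any $q$ rumors of $O(\log n)$ bits each can be spread in $\tO(D+(nD)^{1/3})+O(q)$ rounds.
\end{theorem}

\section{Constructing the Base Subgraph}
\label{sec:forest}

In this section we establish (B1)--(B3). The usual way to form about $k$ base fragments is to sample that many centers, and let every heavy vertex look for a center among its neighbors. By gossip this search takes about $n/k$ rounds, which is too slow for us. We will see that a random subgraph already contains suitable fragments, and that the algorithm never needs to identify them.

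\begin{lemma}
\label{lm:net}
Let $S\subseteq E$, and suppose that at most $X$ edges $e\in E$ have $d_S(e)>\ell$. For $d>0$, let $V_d$ be the set of vertices of degree at least $d$ in $G$. Then there is a set $N\subseteq V_d$ with $|N|\le(n+2X)/d$, such that every vertex of $V_d$ is within distance $2\ell$ of $N$ in $S$.
\end{lemma}

\begin{proof}
Let $N$ be a maximal subset of $V_d$ whose pairwise distances in $S$ exceed $2\ell$. The balls of radius $\ell$ in $S$ around the vertices of $N$ are disjoint. Every edge of $G$ at a vertex $v\in N$ either ends in the ball of $v$, or is one of the at most $X$ exceptional edges. Summing over $N$ gives $d|N|\le n+2X$.
\end{proof}

We draw four independent sets $S_1,\ldots,S_4\subseteq E$. For each of them, every vertex picks and owns $k'=\lceil c_2k\log^2n\rceil$ incident edges, uniformly at random with repetitions, where $c_2$ is a large constant. The union has load $4k'$. The base subgraph $H_0$ is obtained by sparsifying this union, in $\tO(k)$ rounds.

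\begin{lemma}
\label{lm:kout}
For some integer $\lambda=\Theta(\log^5n)$, w.h.p.\ at most $n/k$ edges $e\in E$ have $d_{H_0}(e)>\lambda$.
\end{lemma}

\begin{proof}
Let $G_j=S_1\cup\cdots\cup S_j$, with $G_0=\emptyset$. We define numbers $\ell_0=1$ and $\ell_{j+1}=O(\ell_j\log n)$ below. Let $X_j$ be the number of edges $e\in E$ with $d_{G_j}(e)>\ell_j$. Clearly $X_0\le n^2$. We claim that w.h.p.
\begin{equation}
\label{eq:rec}
X_{j+1}\le\max\{n,X_j\}/k\qquad\mbox{for }j=0,1,2,3.
\end{equation}

Fix $G_j$ and a power of two $d\le n$. Let $\cE$ be the set of edges for which the smaller of the two endpoint degrees is in $[d,2d)$, and assign each of them to an endpoint of that degree. Apply Lemma \ref{lm:net} to $G_j$, $\ell_j$ and $d$, and map every vertex of $V_d$ to a vertex of $N$ within distance $2\ell_j$ in $G_j$. This makes $\cE$ the edge set of a multigraph on $N$.

For $Y\subseteq\cE$, let $Y_v$ be the set of edges of $Y$ assigned to $v$. Then
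$$\Pr[S_{j+1}\cap Y=\emptyset]~\le~\prod_v\left(1-\frac{|Y_v|}{\deg(v)}\right)^{k'}~\le~\exp\left(-\frac{k'|Y|}{2d}\right).$$
By Lemma \ref{lm:sample}, all but
$$O\left(\frac{|N|\cdot d\log n}{k'}\right)=O\left(\frac{n+X_j}{c_2k\log n}\right)$$
edges of $\cE$ have their endpoints joined in the multigraph by $O(\log n)$ edges of $S_{j+1}$. Vertices with the same image in $N$ are within distance $4\ell_j$ in $G_j$. So such a path yields a path in $G_{j+1}$ of length at most some $\ell_{j+1}=O(\ell_j\log n)$. Summing over the $O(\log n)$ values of $d$ gives (\ref{eq:rec}), when $c_2$ is large enough.

Since $k\ge n^{1/3}$, it follows that $X_4\le\max\{n/k,\,n^2/k^4\}=n/k$. Finally, $\ell_4=O(\log^4n)$, and sparsifying stretches distances by a factor of $O(\log n)$.
\end{proof}

This is (B1). Now let $Z$ be the set of vertices within distance $\lambda$ in $H_0$ of some heavy vertex. Let $F$ be the set of edges of $H_0$ with both endpoints in $Z$. These sets are computed in $\lambda+1$ $H_0$-rounds. A path in $H_0$ of length at most $\lambda$ that starts at a heavy vertex lies in $F$, and this gives (B2).

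\begin{lemma}
\label{lm:shallow}
Assume (B1), and let $h=3k(6\lambda+1)$. Then $(H,F)$ is $h$-shallow whenever $H_0\subseteq H\subseteq E$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm:net} to $H_0$, with $\ell=\lambda$ and $d=X=n/k$. We get a set $N$ of at most $k+2\le3k$ heavy vertices, such that every heavy vertex is within distance $2\lambda$ of $N$ in $H_0$. A path in $H_0$ of length at most $2\lambda$ between two heavy vertices lies in $F$. Hence every vertex of $Z$ is within distance $3\lambda$ of $N$ in $F$. Assign it to a nearest vertex of $N$ in $F$. This partitions $Z$ into at most $3k$ {\em base fragments}. Any two vertices of the same fragment are joined by at most $6\lambda$ free edges.

Among the $\delta$-shortest paths between two given vertices, take one with the fewest edges. Suppose that it has $6\lambda+2$ or more vertices in one base fragment. The first and the last of them are at least $6\lambda+1$ edges apart on the path. Replacing this segment by at most $6\lambda$ free edges reduces the number of edges without increasing the $\delta$-length, a contradiction. So the path has at most $h$ vertices in $Z$, and therefore at most $h$ free edges.
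\end{proof}

We have obtained all the properties that were used in Section \ref{sec:alg}.

\begin{theorem}
\label{thm:base}
For every integer $k$ with $n^{1/3}\le k\le2n$, in $\tO(k)$ rounds of gossip one can compute a subgraph $H_0$ of load $O(\log n)$ and a set $F\subseteq H_0$ that w.h.p.\ satisfy (B1)--(B3), with $\lambda=\Theta(\log^5n)$ and $h=O(k\log^5n)$.
\end{theorem}

\end{document}
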